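\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{T1}{Theorem~\ref{thm:main}}
\newtheorem*{T2}{Theorem~\ref{thm:explicit}}
\newtheorem*{T3}{Theorem~\ref{thm:packing}}
\newtheorem*{P4}{Proposition~\ref{prop:extension}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ve}{\varepsilon}

\title[On the two-ends Furstenberg exponent]{On the two-ends Furstenberg exponent and the packing dimension of unions of subsets of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A78, 28A80, 42B25}

\begin{document}
\begin{abstract}
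We determine the asymptotic value of the exponent in the two-ends Furstenberg problem. Wang and Wu conjectured that a two-ends condition lowers the exponent of the density in the Kakeya maximal inequality in $\R^n$ from $n-1$ to $(n-1)/2$, and Cohen found a counterexample for $n=3$. We show that the optimal exponent is $n-o(n)$, so to first order the two-ends condition gains nothing. The examples are built from lattices of polynomials in several variables. We deduce corresponding bounds on the packing dimension of Furstenberg-type sets. Finally, we observe that the recent Kakeya maximal theorem settles the extension problem for the packing dimension of unions of $k$-planes.
\end{abstract}
\maketitle

\section{Introduction}

The Kakeya and Furstenberg problems are both cases of the following question.

\smallskip
\noindent\textbf{Question:} Choose a line $\ell$ in every direction of $\R^n$ and a subset $\ell'$ of each. How small can $\bigcup \ell'$ be in terms of the size of the sets $\ell'$, and how much does the answer improve if each $\ell'$ has to be spread out along $\ell$?
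\smallskip

Suppose that, at the scale being considered, $\ell'$ occupies a proportion $\lambda$ of a unit segment. Three spacing conditions have received the most attention.
\begin{itemize}
\item With no spacing condition, the Kakeya maximal inequality says that a typical point of the union lies on at most about $\lambda^{-(n-1)}$ of the sets. This is attained when the sets are short segments through a common point.
\item If each $\ell'$ has Hausdorff dimension $s$, the Furstenberg set conjecture \cite{Wolff99,Zhang} predicts that the union has dimension at least $\frac{n-1}{2}+\frac{n+1}{2}s$. This corresponds to an overlap of $\lambda^{-(n-1)/2}$. The planar case is a theorem of Orponen--Shmerkin and Ren--Wang \cite{OS,RW}.
\item Wolff's two-ends condition \cite{Wolff95} asks only that $\ell'$ not concentrate in one short segment. Wang and Wu \cite{WW} conjectured that this already reduces the overlap to $\lambda^{-(n-1)/2}$.
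\end{itemize}
We show that in high dimensions the third problem has the same answer, to first order, as the first.

\subsection{The two-ends exponent}

A $\delta$-tube is the $\delta$-neighborhood of a unit segment. Let $\T$ be a family of $\delta$-tubes in a fixed ball, say $B(0,3)$. A \emph{shading} assigns to each $T\in\T$ a union $Y(T)\subseteq T$ of $\delta$-balls. It is \emph{$\lambda$-dense} if $|Y(T)|\geq\lambda|T|$ for all $T$. It is \emph{$(\sigma,C)$-two-ends} if
\[
|Y(T)\cap B(y,r)|\leq Cr^\sigma|Y(T)|\qquad\text{for all }T\in\T,\ y\in\R^n,\ r\in[\delta,1].
\]
Call $\kappa\geq0$ \emph{admissible} if for all $\sigma,\ve>0$ there is $\xi>0$ such that, for all sufficiently small $\delta$,
\begin{equation}\label{eq:admissible}
\Big|\bigcup_{T\in\T}Y(T)\Big|\geq\delta^\ve\lambda^\kappa\sum_{T\in\T}|Y(T)|
\end{equation}
whenever $\T$ has $\delta$-separated directions and $Y$ is $\lambda$-dense and $(\sigma,\delta^{-\xi})$-two-ends. Let $\kappa_n$ be the infimum of the admissible exponents in $\R^n$. Our main theorem is the following.

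\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for all $n\geq3$,
\[
(n-1)\Big(1-C\,\frac{\log\log n}{\log n}\Big)\leq\kappa_n\leq n-1.
\]
\end{thm}

The upper bound is the Kakeya maximal inequality, which follows from a recent manuscript of OpenAI \cite{OpenAI} and is quoted as Theorem A in Section 2. Our contribution is the lower bound, which is proved from scratch. It comes from an explicit estimate that holds in every dimension. For positive integers $b$ and $m$, put
\begin{equation}\label{eq:gamma}
\gamma(b,m)=\frac1{b+1}\sum_{u=1}^{b}\max\{u,\,b+1-u\}\big(u^m-(u-1)^m\big).
\end{equation}

\begin{thm}\label{thm:explicit}
Let $b,m,c$ be positive integers with $cb^m\leq n-1$. Then
\[
\kappa_n\geq c\,\gamma(b,m)\geq\frac{b}{b+1}\cdot\frac{m}{m+1}\cdot cb^m.
\]
In particular, $\kappa_n\geq\frac{n-1}2+\frac1n\big\lfloor\frac{(n-1)^2}4\big\rfloor\geq\frac34n-1$ for all $n\geq2$.
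\end{thm}

We now describe the earlier work. Wolff introduced the two-ends condition as a reduction: it is enough to prove the Kakeya maximal inequality for two-ends shadings. In bush and hairbrush arguments the condition improves the power of $\lambda$, and Wang and Wu made this gain the basis of an approach to Fourier restriction. They showed that their conjecture \cite[Conjecture 0.9]{WW} implies the restriction conjecture, and they proved it in the plane \cite[Theorem 2.1]{WW}. Their statement assumes non-concentration only at one scale $\delta^{\ve_1}$ and allows a loss of $\delta^{O(\ve_1)}$. Our two-ends condition implies theirs for arbitrarily small $\ve_1$. Hence their theorem gives $\kappa_2\leq\frac12$, and their conjecture would give $\kappa_n\leq\frac{n-1}2$.

Cohen \cite{Cohen} disproved the conjecture in $\R^3$. Its failure is therefore not new, and we claim no improvement on his example when $n=3$, where Theorem \ref{thm:explicit} gives $\kappa_3\geq\frac43$. A counterexample in a fixed dimension leaves open whether the conjecture is roughly correct, for instance whether $\kappa_n\leq\alpha n$ for some $\alpha<1$. Cartesian powers of one example cannot decide this, because they only preserve the ratio of its exponent to $n-1$. Theorem \ref{thm:main} rules out every such weakening. We do not determine $\kappa_n$ exactly for any fixed $n\geq3$.

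\subsection{Unions of subsets of lines}

Fraser \cite{Fraser} and Fiedler \cite{Fiedler} studied the packing dimension of unions of subsets of lines and $k$-planes. They measured the subsets by Hausdorff or by packing dimension, and the resulting bounds are quite different. The two-ends problem corresponds to an intermediate hypothesis.

Call $E\subseteq\R^n$ a \emph{packing $s$-Furstenberg set} if in every direction there is a line $\ell$, and a probability measure $\nu$ with compact support in $E\cap\ell$, such that
\begin{equation}\label{eq:fibre}
\sup_{y,\,r}\frac{\nu(B(y,r))}{r^\sigma}<\infty\ \text{ for some }\sigma>0,
\qquad
\limsup_{r\to0}\frac{\log\nu(B(y,r))}{\log r}\geq s\ \text{ for $\nu$-a.e. }y.
\end{equation}
Thus $\nu$ has positive Hausdorff dimension and packing dimension at least $s$. Let $D_n(s)$ be the infimum of $\dim_P(E)$ over all such sets.

\begin{thm}\label{thm:packing}
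For $n\geq2$ and $0<s\leq1$,
\[
D_n(s)\geq n-(1+\kappa_n)(1-s).
\]
Conversely, let $cb^m\leq n-1$ and $\gamma=c\,\gamma(b,m)$. If $1-s\leq\frac1{bm(1+\gamma)}$, then
\[
D_n(s)\leq n-(1+\gamma)(1-s).
\]
\end{thm}

In the plane the two bounds meet, and $D_2(s)=\frac{1+3s}2$ for $s\geq\frac13$. This is the usual Furstenberg exponent. In $\R^3$ we get $D_3(s)\leq\frac{2+7s}3$ for $s\geq\frac{11}{14}$, which is below the Furstenberg exponent $1+2s$ unless $s=1$. In high dimensions, for $s$ close enough to $1$ in terms of $n$,
\[
n-D_n(s)=(1-o(1))\,n(1-s),
\]
asymptotically twice what the Furstenberg exponent would give.

\subsection{Extensions of subsets of $k$-planes}

Keleti \cite{Keleti} asked whether the dimension of a union of segments can grow when the segments are extended to lines. For packing dimension, Bushling and Fiedler \cite{BF} showed that it cannot in the plane. Fiedler \cite{Fiedler} proved the same for hyperplanes. For positive measure subsets of $k$-planes, he showed that the dimension grows at most from $\dim_P(E)$ to $2\dim_P(E)-k$. Theorem A now gives the optimal statement.

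\begin{prop}\label{prop:extension}
Let $E\subseteq\R^n$ and $0<s\leq k<n$. Let $F$ be the union of $E$ and all $k$-planes $P$ with $\dim_H(E\cap P)\geq s$. Then $\dim_P(F)\leq\dim_P(E)+n(k-s)$. In particular, $\dim_P(F)=\dim_P(E)$ when $s=k$.
\end{prop}

The deduction is short, and the link with Kakeya estimates is known. See \cite{KM} for Hausdorff dimension and the tube doubling theorem of \cite{WZ} for $\R^3$.

\subsection{Overview of the paper}

Section 2 fixes notation and states the maximal inequalities. Section 3 contains the construction, which is summarized in Proposition \ref{prop:family}. Sections 4 and 5 use only that proposition from Section 3. They prove Theorems \ref{thm:main} and \ref{thm:explicit}, and Theorem \ref{thm:packing}, respectively. Section 6 proves Proposition \ref{prop:extension}.

We view a line as a point of $\R^{n-1}$ moving with constant velocity. We want the points to fill a cube at one fixed time, but to crowd together throughout an interval of length $\rho$ around each rational time of small denominator. Two ideas drive the construction.
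\begin{itemize}
\item The lines are sums of layers at scales $1,\rho,\rho^2,\dots$. Near a rational time we gain overlap in each layer, but the motion during the interval then fills in some directions of $\R^{n-1}$ at all finer scales. Those directions are used up. The planar lattice example \cite{Wolff99} gains $\rho^{-1/2}$ for each direction it uses. A lattice of polynomials of degree $b$ gains $\rho^{-b/(b+1)}$ for its first direction, but less for the following ones.
\item With polynomials in $m$ variables, each layer can act on a different variable from the one before. Most Taylor coefficients have some exponent close to its maximum, so almost every direction is used up at nearly the best rate.
\end{itemize}
For $b=2$ and $m=1$, the two layers resemble the two scales of the $SL_2$ example of Katz and Zahl \cite{KZ}.

\section{Preliminaries}

Throughout, $d=n-1$, and points of $\R^n$ are written $(t,y)\in\R\times\R^d$. We write $|S|$ for Lebesgue measure, $S^{(r)}$ for the $r$-neighborhood of $S$, and $|S|_r$ for the least number of $r$-balls covering $S$. The maximum norm is $\|\cdot\|$, and $B$ is its closed unit ball in the space at hand. Recall that $\dim_P(E)$ is the infimum of $\sup_i\overline{\dim}_B(E_i)$ over countable covers of $E$ by compact sets $E_i$ \cite{Mattila}.

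A \emph{path} is an affine map $x:\R\to\R^d$, and $x'$ is its derivative. For a family $\X$ of paths, put $\X(t)=\{x(t):x\in\X\}$. The family is \emph{bounded by $A$} if $\|x(0)\|,\|x'\|\leq A$ for all $x\in\X$. For $\theta>1$, consider the projective map
\[
\Phi(t,y)=\Big(\frac1{\theta-t},\frac y{\theta-t}\Big).
\]
It is bi-Lipschitz on bounded subsets of $[0,1]\times\R^d$. Since $x(t)=x(\theta)-(\theta-t)x'$, it sends the graph of $x$ over $[0,1]$ to a segment with direction $(1,x(\theta))$. As in \cite{Tao}, this lets us treat the position at time $\theta$ as the direction of a line.

The following is a form of Ruzsa's covering lemma \cite{Ruzsa}.

\begin{lem}\label{lem:ruzsa}
Let $0<a,\rho\leq1$, and let $S\subseteq AB\subset\R^e$ be $a\rho$-separated with $\#S\geq\rho^{-e}$. Then there is $Z\subseteq B$ with $\#Z\lesssim_{a,A,e}1$ and $B\subseteq Z+S-S+\rho B$.
\end{lem}
\begin{proof}
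The set $S_1=S+\frac{a\rho}3B$ has measure $\gtrsim1$ and lies in $(A+1)B$. So any $Z\subseteq B$ for which the translates $z+S_1$ are disjoint has $\#Z\lesssim1$. Take $Z$ maximal. For each $y\in B$, the set $y+S_1$ meets some $z+S_1$, and hence $y\in Z+S_1-S_1\subseteq Z+S-S+\rho B$.
\end{proof}

Finally, we state the maximal inequalities. Let $\mathcal N_\delta f(y)$ be the supremum of the averages of $|f|$ over the $\delta$-tubes containing $y$.

\begin{thmA}
Let $n\geq2$ and $\ve>0$. For every family $\T$ of $\delta$-tubes with $\delta$-separated directions, and every $f\in L^n(\R^n)$,
\[
\Big\|\sum_{T\in\T}\mathbf 1_T\Big\|_{\frac n{n-1}}\lesssim_{n,\ve}\delta^{-\ve}\Big(\sum_{T\in\T}|T|\Big)^{\frac{n-1}n},
\qquad
\|\mathcal N_\delta f\|_n\lesssim_{n,\ve}\delta^{-\ve}\|f\|_n.
\]
\end{thmA}

Both inequalities follow from the local smoothing conjecture \cite{Tao}, which is proved in all dimensions in \cite{OpenAI}. See \cite{XWang} for an exposition. Because that manuscript is very recent, we point out that Theorem A is used only for the bound $\kappa_n\leq n-1$ and for Proposition \ref{prop:extension}. None of our examples depends on it.

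\section{Lattices of polynomials}

The goal of this section is the following proposition.

\begin{prop}\label{prop:family}
Let $b,m,c$ be positive integers with $cb^m\leq d$, and put
\[
\theta=2^{1/(b+1)},\qquad N=bm,\qquad\gamma=c\,\gamma(b,m).
\]
There is $A=A(b,m,d)$ with the following property. Whenever $\rho=H^{-(b+1)}$ for an integer $H\geq2$, there is a family $\X$ of at most $A\rho^{-Nd}$ paths in $\R^d$, bounded by $A$, such that
\begin{enumerate}
\item[\textup{(i)}] $B\subseteq\X(\theta)+\rho^NB$;
\item[\textup{(ii)}] if $q\geq1$ is an integer, $t_0\in[0,1]\cap q^{-1}\Z$ and $|t-t_0|\leq\rho$, then
\[
|\X(t)|_{\rho^N}\leq A\,q^A\rho^{\gamma-Nd}.
\]
\end{enumerate}
\end{prop}

In this section, implicit constants depend only on $b$, $m$ and $d$.

\subsection{Two kinds of layers}

Let $U$ be the space of real polynomials in $z_1,\dots,z_m$ of degree less than $b$ in each variable. Identify $U$ with $\R^{b^m}$ by listing coefficients, so that $\|f\|$ is the largest absolute value of a coefficient of $f$.

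Fix $i\in\{1,\dots,m\}$. Let $U_i^+$ and $U_i^-$ be defined like $U$, except that the degree in $z_i$ is at most $b$ and at most $b-2$, respectively. Their dimensions are $(b+1)b^{m-1}$ and $(b-1)b^{m-1}$. For $f\in U_i^+$, consider the classical polar derivative
\[
P_tf=bf-(z_i-t)\,\partial_if.
\]
This is affine in $t$, with derivative $\partial_if$. The operator $P_t$ multiplies $(z_i-t)^j$ by $b-j$ and commutes with multiplication by the other variables. In particular, $P_tf\in U$.

We define two families of paths in $U$. In both, $f\in U_i^+$ and $g\in U_i^-$ have integer coefficients.
\begin{align*}
\text{Type I:}&\quad x(t)=H^{-b}P_tf,&&\|f\|\leq H^b.\\
\text{Type II:}&\quad x(t)=H^{-1}P_tf+\rho\,(z_i-t)g,&&\|f\|\leq H,\quad\|g\|\leq\rho^{-1}.
\end{align*}
Both families are bounded by a constant. Since $\rho^{-1}=H^{b+1}$, in both cases the number of choices of the parameters is comparable to $\rho^{-b^m}$, and is at least that large.

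\begin{lem}\label{lem:separated}
In either family, distinct parameters give paths whose values at $\theta$ are at distance $\gtrsim\rho$.
\end{lem}
\begin{proof}
The path depends linearly on the parameters. So it suffices to show that $\|x(\theta)\|\gtrsim\rho$ for nonzero integer parameters obeying twice the stated bounds. Looking at the coefficient of a suitable monomial in the other variables, we may assume that there is a single variable $z$.

The polynomial $X^{b+1}-2$ is irreducible, so $\theta$ is an algebraic integer of degree $b+1$. Hence, for every nonzero $p\in\Z[X]$ of degree at most $b$,
\begin{equation}\label{eq:norm}
\prod_{\omega^{b+1}=2}|p(\omega)|\geq1.
\end{equation}

\emph{Type I.} Put $e=\|P_\theta f\|$. We need $e\gtrsim H^{-1}$, so assume $e\leq1$. Write $f=\sum_{j=0}^bc_j(z-\theta)^j$. Then $|c_j|\lesssim e$ for $j<b$, and $c_b$ is an integer with $|c_b|\leq2H^b$. If $c_b=0$, then $1\leq\|f\|\lesssim e$ and we are done.

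Otherwise, comparing coefficients of $z^{b-j}$ shows that $\binom bjc_b\theta^j$ is within $O(e)$ of an integer. So, with $a_0=b!\,c_b\neq0$, there are integers $a_j=a_0\theta^j+O(e)$ for $1\leq j\leq b$. Let $p(X)=\sum_{j=0}^ba_jX^{b-j}$. Then $|p(\theta)|\lesssim H^b$. For each of the $b$ other roots $\omega$ of $X^{b+1}-2$,
\[
p(\omega)=a_0\,\frac{\theta^{b+1}-\omega^{b+1}}{\theta-\omega}+O(e)=O(e).
\]
By \eqref{eq:norm}, $H^be^b\gtrsim1$, as required.

\emph{Type II.} The value of the polynomial $x(\theta)$ at $z=\theta$ is $bH^{-1}f(\theta)$. If $f\neq0$, then \eqref{eq:norm} gives $|f(\theta)|\gtrsim H^{-b}$, so $\|x(\theta)\|\gtrsim H^{-b-1}=\rho$. If $f=0$, then $x(\theta)=\rho(z-\theta)g$, whose leading coefficient is a nonzero integer multiple of $\rho$.
\end{proof}

Let $\F$ be either family, and apply Lemma \ref{lem:ruzsa} to $\F(\theta)$ to obtain a set $Z$. Regard the elements of $Z$ as constant paths. We call $\mathcal L=Z+\F-\F$ a \emph{layer} of type I or II in the variable $z_i$. A layer is bounded by a constant, has $\lesssim\rho^{-b^m}$ members, and satisfies
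\begin{equation}\label{eq:layerfills}
B\subseteq\mathcal L(\theta)+\rho B.
\end{equation}

\subsection{Layers at a rational time}

Fix $t_0\in[0,1]\cap q^{-1}\Z$. For $\bu=(u_1,\dots,u_m)\in\{0,\dots,b\}^m$ and a polynomial $f$, let $J_\bu f$ be the list of coefficients of the monomials
\[
(z_1-t_0)^{\alpha_1}\cdots(z_m-t_0)^{\alpha_m},\qquad0\leq\alpha_l<u_l\ \text{ for all }l,
\]
in the Taylor expansion of $f$. This list has $V(\bu)=u_1\cdots u_m$ entries.

The next lemma is the source of the overlap. Once we ignore some of the velocity's coefficients, the position and velocity in a layer are controlled by few parameters.

\begin{lem}\label{lem:records}
Let $\mathcal L$ be a layer in the variable $z_i$. Suppose $u_i=u\geq1$, and let $\bu^-$ be obtained from $\bu$ by lowering $u_i$ by one. As $x$ ranges over $\mathcal L$, the pair
\[
\big(J_\bu\,x(t_0),\ J_{\bu^-}\,x'\big)
\]
takes $\lesssim q^{2mb^{m+1}}\rho^{\,\Gamma-V(\bu)}$ values, where
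\[
\Gamma=\big(V(\bu)-V(\bu^-)\big)\cdot
\begin{cases}
\dfrac u{b+1}&\text{for type I},\\[8pt]
\dfrac{b+1-u}{b+1}&\text{for type II}.
\end{cases}
\]
\end{lem}
\begin{proof}
Put $v=\prod_{l\neq i}u_l$, so that $V(\bu)=uv$ and $V(\bu^-)=(u-1)v$. The set $Z$ contributes a bounded factor. It remains to treat $\F-\F$, whose members have the same form as those of $\F$ with the bounds doubled.

The polynomials $f$ and $g$ have integer coefficients and total degree at most $bm$. So each Taylor coefficient of $f$ lies in $q^{-bm}\Z$ and is $O(\|f\|)$, and likewise for $g$.

The operator $P_{t_0}$ is diagonal in the Taylor basis, and $\partial_i$ lowers the exponent of $z_i-t_0$ by one. Hence $J_\bu f$ determines both $J_\bu P_{t_0}f$ and $J_{\bu^-}\partial_if$. For type I, the number of pairs is therefore
\[
\lesssim(q^{bm}H^b)^{uv}=q^{bmuv}\rho^{\frac{uv}{b+1}-uv}.
\]
For type II, we have $x'=H^{-1}\partial_if-\rho g$, and $J_{\bu^-}g$ determines $J_\bu\big((z_i-t_0)g\big)$. So the pair is determined by $J_\bu f$ and $J_{\bu^-}g$, and the number of pairs is
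\[
\lesssim(q^{bm}H)^{uv}(q^{bm}\rho^{-1})^{(u-1)v}\leq q^{2bmuv}\rho^{\frac{(b+1-u)v}{b+1}-uv}.
\]
Since $uv\leq b^m$, the lemma follows.
\end{proof}

\subsection{Stacking the layers}

\begin{proof}[Proof of Proposition \ref{prop:family}]
First suppose that $c=1$ and $d=b^m$, so that $\R^d=U$.

Start from $\bu^0=(b,\dots,b)$. Lower the coordinates from $b$ to $b-1$ one at a time, then from $b-1$ to $b-2$ one at a time, and so on. This gives a sequence $\bu^0,\bu^1,\dots,\bu^N=(0,\dots,0)$. Write $V_j=V(\bu^j)$.

Suppose step $j$ lowers the $i$th coordinate from $u$ to $u-1$. Let $\mathcal L_j$ be a layer in the variable $z_i$, of type I if $u\geq b+1-u$ and of type II otherwise. Put
\[
\Gamma_j=\frac{\max\{u,\,b+1-u\}}{b+1}\,(V_{j-1}-V_j).
\]
The $m$ steps with a given value of $u$ lower $V$ from $u^m$ to $(u-1)^m$. Hence $\sum_j\Gamma_j=\gamma(b,m)$. Define
\[
\X=\Big\{\sum_{j=1}^N\rho^{j-1}x_j:\ x_j\in\mathcal L_j\Big\}.
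\]
This family is bounded by a constant and has $\lesssim\rho^{-Nd}$ members. Applying \eqref{eq:layerfills} $N$ times gives (i).

For (ii), fix $t_0$ and $t$. Define the \emph{record} of $(x_1,\dots,x_N)$ to be the list of pairs
\[
\big(J_{\bu^{j-1}}\,x_j(t_0),\ J_{\bu^j}\,x_j'\big),\qquad1\leq j\leq N.
\]
By Lemma \ref{lem:records}, the number of records is
\begin{equation}\label{eq:numberOfRecords}
\lesssim q^{2Nmb^{m+1}}\rho^{\gamma(b,m)}\prod_{j=0}^{N-1}\rho^{-V_j}.
\end{equation}

Let $K_j$ be the kernel of $J_{\bu^j}$ on $U$. The Taylor monomials with all exponents less than $b$ form a basis of $U$, so
\[
\{0\}=K_0\subseteq K_1\subseteq\dots\subseteq K_N=U,\qquad\dim K_j=d-V_j.
\]
Suppose $(x_j)$ and $(\tilde x_j)$ have the same record, and put $w_j=x_j-\tilde x_j$. Then $w_j(t_0)\in K_{j-1}$ and $w_j'\in K_j$, and these vectors have bounded norm. At time $t$, the two corresponding paths of $\X$ differ by
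\[
\sum_{j=1}^N\Big(\rho^{j-1}w_j(t_0)+\rho^{j-1}(t-t_0)\,w_j'\Big).
\]
Since $|t-t_0|\leq\rho$, this vector lies in $\sum_{j=1}^N\rho^j(K_j\cap CB)$ for a constant $C$.

Choose an orthonormal basis of $U$ adapted to the flag $(K_j)$. On this set, the coordinate along a basis vector in $K_j\cap K_{j-1}^\perp$ is $O(\rho^j)$. So the set lies in a box whose $\rho^N$-covering number is
\begin{equation}\label{eq:box}
\lesssim\prod_{j=1}^N\rho^{-(N-j)(\dim K_j-\dim K_{j-1})}=\prod_{j=0}^{N-1}\rho^{-\dim K_j}=\prod_{j=0}^{N-1}\rho^{V_j-d}.
\end{equation}
Thus $\X(t)$ is covered by one translate of this box for each record. When we multiply \eqref{eq:numberOfRecords} by \eqref{eq:box}, the factors $\rho^{V_j}$ cancel and we obtain (ii).

In general, write $\R^d=U^c\times\R^{d-cb^m}$. Take the Cartesian product of $c$ copies of the family above with the constant paths in a $\rho^N$-net of the unit cube of the last factor. Property (i) passes to the product. The bounds on the cardinality and in (ii) multiply, and the last factor contributes $\lesssim\rho^{-N(d-cb^m)}$ to each.
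\end{proof}

\section{The two-ends exponent}

We begin with the explicit estimate. The shading will consist of short intervals of time next to the multiples of $1/q$. A small power of $\rho^{-1}$ is a large enough $q$ to make the shading two-ends, and it costs very little in Proposition \ref{prop:family}(ii).

\begin{T2}
If $cb^m\leq n-1$, then $\kappa_n\geq c\,\gamma(b,m)\geq\frac b{b+1}\cdot\frac m{m+1}\cdot cb^m$. In particular, $\kappa_n\geq\frac{n-1}2+\frac1n\lfloor\frac{(n-1)^2}4\rfloor\geq\frac34n-1$.
\end{T2}

\begin{proof}
Let $\kappa$ be admissible, and fix $\sigma\in(0,1)$ and $\ve>0$. Take $\X$ from Proposition \ref{prop:family} with $\rho$ small, and put
\[
\delta=\rho^N,\qquad q=\lceil\rho^{-\sigma}\rceil,\qquad\Theta=\bigcup_{p=0}^{q-1}\Big[\frac pq,\frac pq+\rho\Big].
\]
Then $|\Theta|=q\rho$. An interval of length $r$ contains a proportion of $\Theta$ that is $O(r)$ if $r\geq1/q$, is $O(1/q)$ if $\rho\leq r\leq1/q$, and is $O(r/(q\rho))$ if $r\leq\rho$. For $r\leq1$, each of these is $O(r^\sigma)$.

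Let $\Psi$ be $\Phi$ followed by a dilation by a small constant, chosen so that the graphs over $[0,1]$ of the paths in $\X$ are sent into $B(0,\frac12)$. By (i), we can choose $\sim\delta^{-d}$ paths $x\in\X$ for which the directions $(1,x(\theta))$ are $\delta$-separated. For each, let $T_x$ be a $\delta$-tube whose axis contains the image of the graph. Let $Y(T_x)$ be the $\delta$-neighborhood of $\Psi(\{(t,x(t)):t\in\Theta\})$.

Since $\Psi$ is bi-Lipschitz and $\delta\leq\rho$, this shading is $(\sigma,O(1))$-two-ends and $\lambda$-dense with $\lambda\sim q\rho$. Also, $\sum_x|Y(T_x)|\sim q\rho$.

The set $\Theta$ is covered by $\lesssim q\rho/\delta$ intervals of length $\delta$, each centered in $\Theta$. The paths are uniformly Lipschitz, so (ii) gives
\[
\Big|\bigcup_xY(T_x)\Big|\lesssim\delta^n\cdot\frac{q\rho}\delta\cdot q^A\rho^\gamma\delta^{-d}=q\rho\cdot q^A\rho^\gamma.
\]
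Comparing this with \eqref{eq:admissible} yields $\rho^{\gamma-A\sigma}\gtrsim\rho^{N\ve+(1-\sigma)\kappa}$ for arbitrarily small $\rho$. Hence $\gamma-A\sigma\leq N\ve+\kappa$. Letting $\sigma,\ve\to0$ gives $\kappa\geq\gamma=c\,\gamma(b,m)$.

Next, replace the maximum in \eqref{eq:gamma} by $u$ and sum by parts. This gives
\[
(b+1)\gamma(b,m)\geq b^{m+1}-\sum_{u=0}^{b-1}u^m\geq b^{m+1}-\frac{b^{m+1}}{m+1},
\]
which is the second inequality. Finally, take $b=d$ and $m=c=1$. Then
\[
\gamma(d,1)=\frac1{d+1}\sum_{u=1}^d\Big(\frac{d+1}2+\Big|u-\frac{d+1}2\Big|\Big)=\frac d2+\frac{\lfloor d^2/4\rfloor}{d+1}\geq\frac{3d-1}4.\qedhere
\]
\end{proof}

The main theorem follows by letting the degree and the number of variables grow together.

\begin{T1}
For $n\geq3$, we have $(n-1)\big(1-C\frac{\log\log n}{\log n}\big)\leq\kappa_n\leq n-1$.
\end{T1}

\begin{proof}
Let $b=m$ be the largest integer with $b^{b+1}\leq d$, and let $c=\lfloor d/b^b\rfloor$. Then $c\geq b$, so $cb^b\geq\frac b{b+1}d$. By Theorem \ref{thm:explicit},
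\[
\kappa_n\geq\Big(\frac b{b+1}\Big)^3d\geq\Big(1-\frac3{b+1}\Big)d.
\]
Since $(b+1)^{b+2}>d$, we have $b+1\gtrsim\log n/\log\log n$. This proves the lower bound.

For the upper bound, let $Y$ be any $\lambda$-dense shading of a family with $\delta$-separated directions. H\"older's inequality and Theorem A give
\[
\sum_T|Y(T)|\leq\Big|\bigcup_TY(T)\Big|^{\frac1n}\Big\|\sum_T\mathbf 1_T\Big\|_{\frac n{n-1}}\lesssim\delta^{-\ve}\Big|\bigcup_TY(T)\Big|^{\frac1n}\Big(\lambda^{-1}\sum_T|Y(T)|\Big)^{\frac{n-1}n}.
\]
Rearranging shows that $n-1$ is admissible.
\end{proof}

\begin{remark}
We add two comments on the role of $\sigma$.
\begin{itemize}
\item The power of $q$ in Proposition \ref{prop:family}(ii) is $c$ times a constant depending only on $b$ and $m$. So for each $\alpha<1$ there is a single $\sigma>0$ such that, for all large $n$, \eqref{eq:admissible} fails with $\kappa=\alpha n$ for some $(\sigma,O_n(1))$-two-ends shadings.
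\item Our shadings have far more than $\delta^{-\sigma}$ balls. For this reason they do not contradict the Furstenberg set conjecture for Hausdorff dimension, in which the size and the spacing of a shading are governed by the same exponent.
\end{itemize}
\end{remark}

\section{The packing dimension of Furstenberg-type sets}

\begin{T3}
We have $D_n(s)\geq n-(1+\kappa_n)(1-s)$. If $cb^m\leq n-1$, $\gamma=c\,\gamma(b,m)$ and $1-s\leq\frac1{bm(1+\gamma)}$, then $D_n(s)\leq n-(1+\gamma)(1-s)$.
\end{T3}

For the lower bound, we find scales at which many of the subsets are large at once. For the upper bound, we need a set that is small at every scale. We repeat the construction of Section 3 along a sparse sequence of scales and keep the set of times very thin in between.

\begin{proof}[Proof of the lower bound]
Let $E$ be a packing $s$-Furstenberg set, with measure $\nu_e$ on a line in direction $e$. Fix $\beta>\dim_P(E)$, $0<s'<s$, $\ve>0$, and an admissible $\kappa$.

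Cover $E$ by countably many compact sets of diameter at most $\frac12$ and upper box dimension less than $\beta$. By countable subadditivity, we can find one such set $E_0$, constants $C,\sigma>0$, and a set $\Omega$ of directions of positive outer measure, such that
\[
\nu_e(E_0)>0\quad\text{and}\quad\nu_e(B(y,r))\leq Cr^\sigma\qquad\text{for all }e\in\Omega,\ y\in\R^n,\ r>0.
\]
After a translation, $E_0$ contains the origin.

Call a dyadic cube of side $2^{-j}$ \emph{light} for $e$ if it meets $E_0$ and has $\nu_e$-measure at most $2^{-js'}$. By \eqref{eq:fibre}, $\nu_e$-almost every point of $E_0$ lies in infinitely many light cubes. Let $\Omega_j$ be the set of $e\in\Omega$ whose light cubes of side $2^{-j}$ have total measure at least $j^{-2}$. By the Borel--Cantelli lemma, each $e\in\Omega$ lies in infinitely many $\Omega_j$. By the same lemma for outer measure, $\Omega_j$ has outer measure at least $j^{-2}$ for infinitely many $j$. Fix a large such $j$ and put $\delta=2^{-j}$.

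For $e\in\Omega_j$, only $O(\delta^{-1})$ light cubes of side $\delta$ meet the line, so we may discard those of measure less than $\delta^2$. Dyadic pigeonholing then gives a collection of light cubes with comparable measures and total measure $\gtrsim j^{-3}$. There are $\gtrsim j^{-3}\delta^{-s'}$ of them, and a ball of radius $r\geq\delta$ meets a proportion $\lesssim j^3r^\sigma$ of them. Place a $\delta$-ball at one point of the line in each cube. This gives a $(\sigma,O(j^3))$-two-ends shading of a tube in direction $e$, with density $\gtrsim j^{-3}\delta^{1-s'}$. It lies within $O(\delta)$ of $E_0$.

Apply \eqref{eq:admissible} to a $\delta$-separated set of $\gtrsim j^{-2}\delta^{-d}$ directions in $\Omega_j$. We obtain
\[
\delta^{n-\beta}\gtrsim\delta^\ve j^{-2}\big(j^{-3}\delta^{1-s'}\big)^{1+\kappa}.
\]
Letting $j\to\infty$ gives $\beta\geq n-(1+\kappa)(1-s')-\ve$, and the bound follows.
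\end{proof}

\begin{proof}[Proof of the upper bound]
Put $h=1-s$. We may assume $h>0$. With $N=bm$, the hypothesis reads $(1+\gamma)h\leq1/N$. Fix a small $\eta>0$ and let $w=\lceil1/\eta\rceil$. Choose positive multiples $L_1<L_2<\cdots$ of $b+1$ such that $L_l/h<\eta L_{l+1}$ and $L_1+\dots+L_{l-1}=o(L_l)$.

\emph{The times.} Define a set $\mathcal I$ of positive integers as follows. It contains no integer in any interval $(\eta L_l,L_l]$. It contains every integer in each interval $(L_l,L_l/h]$. Outside these intervals, it consists of the multiples of $w$. Let $I(i)=\#(\mathcal I\cap[1,i])$, and let
\[
\Theta=\Big\{\sum_{i\in\mathcal I}a_i2^{-i}:\ a_i\in\{0,1\}\Big\}.
\]
Let $\nu$ be the measure on $\Theta$ given by independent fair digits. Then $|\Theta|_{2^{-i}}\leq2^{I(i)}$ and $\nu(B(t,2^{-i}))\lesssim2^{-I(i)}$.

For large $i$, at least $\eta i/2$ of the integers in $[1,i]$ lie outside the intervals $(\eta L_l,L_l]$, and they form $o(i)$ blocks. Hence $I(i)\geq\eta i/(3w)$ for large $i$. Moreover, $I(i)\geq si-1$ when $i=\lfloor L_l/h\rfloor$. So $\nu$ satisfies \eqref{eq:fibre}.

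\emph{The paths.} Let $\X_l$ be given by Proposition \ref{prop:family} with $\rho_l=2^{-L_l}$. Put $\Delta_0=1$ and $\Delta_l=\Delta_{l-1}\rho_l^N$, and define
\[
\X=\Big\{\sum_{l\geq1}\Delta_{l-1}x_l:\ x_l\in\X_l\Big\},\qquad G=\{(t,x(t)):t\in\Theta,\ x\in\X\}.
\]
The family $\X$ is bounded by $2A$. Iterating (i) shows that $B\subseteq\X(\theta)$. So for every $y\in B$, the compact set $\Phi(G)$ contains a bi-Lipschitz copy of $\Theta$ on a line with direction $(1,y)$. A finite union of rotated copies of $\Phi(G)$ is therefore a packing $s$-Furstenberg set. It remains to bound $\overline{\dim}_B(G)$.

\emph{The covering numbers.} Let $L=L_l$ and $L<i\leq L_{l+1}$. Since the paths are uniformly Lipschitz,
\[
\log_2|G|_{2^{-i}}\leq I(i)+\sup_{t\in\Theta}\log_2|\X(t)|_{2^{-i}}+O(1).
\]
By the definition of $\mathcal I$,
\[
I(i)\leq\min\{i,L/h\}-L+\eta i+o(L).
\]
Trivially, $\log_2|\X(t)|_{2^{-i}}\leq di+O(1)$. When $i\geq NL$, we can do better. Each $t\in\Theta$ is within $\rho_l$ of a point of $[0,1]\cap q^{-1}\Z$, where $q=2^{\lfloor\eta L\rfloor}$. There are $2^{o(L)}$ choices of $x_1,\dots,x_{l-1}$. The terms after $x_l$ contribute $O(\Delta_l)$, and $\Delta_l\leq\rho_l^N$. Applying (ii) to $\X_l$ and then subdividing, we get
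\[
\log_2|\X(t)|_{2^{-i}}\leq di-\gamma L+A\eta L+o(L).
\]
Up to an error of $(A+1)\eta i+o(i)$, it follows that $\log_2|G|_{2^{-i}}$ is at most
\[
\begin{cases}
ni-L&\text{if }L<i\leq NL,\\
ni-(1+\gamma)L&\text{if }NL<i\leq L/h,\\
di+\big(1-(1+\gamma)h\big)L/h&\text{if }L/h<i\leq L_{l+1}.
\end{cases}
\]
Each expression is at most $\big(n-(1+\gamma)h\big)i$. In the first case, $L\geq i/N\geq(1+\gamma)hi$. In the second, $L\geq hi$. In the third, $L/h\leq i$ and $(1+\gamma)h\leq1$. Hence
\[
\overline{\dim}_B(G)\leq n-(1+\gamma)h+(A+1)\eta.
\]
Since $A$ does not depend on $\eta$, letting $\eta\to0$ completes the proof.
\end{proof}

The consequences stated in the introduction follow by taking $(b,m,c)=(1,1,1)$ in the plane, $(2,1,1)$ in $\R^3$, and the parameters from the proof of Theorem \ref{thm:main} in high dimensions.

\section{Extensions of $k$-planes}

\begin{P4}
If $F$ is the union of $E\subseteq\R^n$ and all $k$-planes $P$ with $\dim_H(E\cap P)\geq s$, then $\dim_P(F)\leq\dim_P(E)+n(k-s)$.
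\end{P4}

\begin{proof}
Fix $\beta>\dim_P(E)$ and $0<s'<s$. Cover $E$ by compact sets $E_i$ of upper box dimension less than $\beta$. Let $F_{i,l}$ be the set of $y\in B(0,l)$ that lie on a $k$-plane $P$ for which the Hausdorff content $\mathcal H^{s'}_\infty(E_i\cap P)$ is at least $1/l$. These countably many sets cover $F\setminus E$, so it suffices to bound the upper box dimension of each.

Fix $i$ and $l$, and allow implicit constants to depend on them. After a dilation, $E_i$ and $F_{i,l}$ lie in $B(0,\frac14)$. Let $y\in F_{i,l}$, with associated plane $P$. For every small $\delta$ we have $|E_i\cap P|_\delta\gtrsim\delta^{-s'}$, and hence
\[
\mathcal H^k\big(P\cap E_i^{(\delta)}\big)\gtrsim\delta^{k-s'}.
\]
By polar coordinates in $P$ centered at $y$, some unit segment starting at $y$ meets $E_i^{(\delta)}$ in length $\gtrsim\delta^{k-s'}$. It follows that $\mathcal N_\delta\mathbf 1_{E_i^{(3\delta)}}\gtrsim\delta^{k-s'}$ on $B(y,\delta)$. By Theorem A, for every $\ve>0$,
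\[
\big|F_{i,l}^{(\delta)}\big|\lesssim\delta^{-n(k-s')-\ve}\big|E_i^{(3\delta)}\big|\lesssim\delta^{n-\beta-n(k-s')-\ve}.
\]
So $\overline{\dim}_B(F_{i,l})\leq\beta+n(k-s')$. Let $\beta\to\dim_P(E)$ and $s'\to s$.
\end{proof}

\end{document}
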